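# The ground state of the planar magnetic p-Laplacian: the sharp constant for 2 < p ≤ 6 and as p → ∞

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal constant in the inequality $\int|(\nabla+iA)u|^p\ge\lambda_p|B|^{p/2}\int|u|^p$ for a constant magnetic field in the plane when $2<p\le6$. Minimisers exist and, unlike for $p=2$, are unique up to symmetries. We also improve the known lower bound for every $p>2$, give an explicit bound for $1\le p<2$, and find the exact asymptotics of $\lambda_p$ as $p\to\infty$.

## 1. Introduction

Write $\nabla_A=\nabla+iA$. If $\operatorname{curl}A=B\ne0$ is constant, then by scaling and gauge invariance
$$
\inf_{0\ne u\in C_c^\infty(\mathbb R^2,\mathbb C)}\frac{\int|\nabla_Au|^p}{\int|u|^p}=\lambda_p|B|^{p/2},
$$
where $\lambda_p$ depends only on $p$. Minimisers are sought in the completion of $C_c^\infty$ under the norm $\|u\|_p+\|\nabla_Au\|_p$.

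**Previous results.** The value $\lambda_2=1$ is the lowest Landau level, which is infinitely degenerate. Krejčiřík and Sannipoli [KS, Theorem 1.1 and Proposition 1.2] proved
$$
(2/p)^{p/2}\le\lambda_p\le\Gamma(1+p/2)\,(2/p)^{p/2}\qquad(p>2).\tag{1}
$$
To my knowledge these are the best bounds available. They ask whether the lower bound is an equality, whether a minimiser exists, and what happens for $p<2$ and for variable fields. Magnetic $L^p$ inequalities of Fefferman–Phong type, with unspecified constants, appear in [BA].

**New results.** Define the one-dimensional constant
$$
\mu_p=\inf_{\rho}\frac{\int_0^\infty\big(\rho'^2+\frac{r^2}{4}\rho^2\big)^{p/2}\,r\,dr}{\int_0^\infty|\rho|^p\,r\,dr},
$$
where $\rho$ is real-valued. Radial test functions give $\lambda_p\le\mu_p$. For $p>2$ the infimum is attained by a positive function $\rho_*$ (Section 2).

**Theorem 1.**

(a) *If $2<p\le6$, then $\lambda_p=\mu_p$. More generally, for every smooth $A$ with $\operatorname{curl}A\ge B_0>0$,*
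$$
\int|\nabla_Au|^p\ge\mu_pB_0^{p/2}\int|u|^p\qquad(u\in C_c^\infty).\tag{2}
$$

(b) *If $2<p\le 6$ and $A=\frac12(-x_2,x_1)$, the minimisers are exactly the functions*
$$
C\,e^{-iA(x_0)\cdot x}\rho_*(|x-x_0|),\qquad C\in\mathbb C\setminus\{0\},\ x_0\in\mathbb R^2 .
$$

(c) *If $p>6$, then (2) holds with $(6\mu_6^{1/3}/p)^{p/2}$ in place of $\mu_p$. Both inequalities in (1) are strict for every $p>2$.*

**Theorem 2.** *There are positive constants $M\le\sqrt{2\pi}$ and $J$, defined in Section 5 through a first-order ODE, such that*
$$
\lambda_p\ge M^{-p}\ge(2\pi)^{-p/2}\qquad(1\le p<\infty)
$$
*and*
$$
\lambda_p\sim\mu_p\sim\frac{p^2}{2\pi J\,M^{p+2}}\qquad(p\to\infty).
$$

Thus $\lambda_p^{1/p}\to1/M>0$, whereas the $p$-th root of the lower bound in (1) tends to zero. Moreover $\mu_p/\lambda_p$ is bounded on $(2,\infty)$, equals $1$ on $(2,6]$, and tends to $1$ at infinity. I do not prove that $\lambda_p=\mu_p$ for finite $p>6$, and I do not determine $\lambda_p$ for $p<2$.

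**Method.** As in [KS], we separate the modulus of $u$ from its velocity field. We then solve an auxiliary elliptic problem to obtain a map $y$ with $\operatorname{div}y=2$, which replaces $x-x_0$ as a coordinate adapted to $u$. A comparison of Picone type (cf. [AH]) with $\rho_*(|y|)$ leaves an error linear in $\nabla y-I$. A Bochner-type identity, in the spirit of the rigidity arguments of [GS, DEL], turns this error into a quadratic form. Positivity of that form reduces to two inequalities for the radial ODE.

## 2. The radial ground state

Fix $p>2$ and write $\mu=\mu_p$. The weight $r^p$ makes the embedding of the radial energy space into $L^p$ compact. So a continuous minimiser $\rho_*\ge0$ exists, and $\mu>0$. With $W=(\rho_*'^2+r^2\rho_*^2/4)^{1/2}$, the Euler–Lagrange equation is
$$
-rW^{p-2}\rho_*'=\int_0^r\Big(\mu\rho_*^{p-1}-\frac{t^2}4W^{p-2}\rho_*\Big)t\,dt.\tag{3}
$$
Hence $\rho_*\in C^1[0,\infty)$ and $\rho_*'(0)=0$. Near a zero $r_0\geq 0$ of $\rho_*$, the function $N=\rho_*^{p-1}+W^{p-2}|\rho_*'|$ would satisfy $N(r)\le C|\int_{r_0}^rN|$. Gronwall's lemma therefore gives $\rho_*>0$ everywhere, and $\rho_*$ is smooth for $r>0$.

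Put
$$
f=\rho_*^p,\quad k=-\rho_*'/\rho_*,\quad H=(k^2+r^2/4)^{1/2},\quad m=H^{p-2},\quad X=mk .
$$
Equation (3) gives
$$
X'+X/r=\mu+pkX-H^p,\qquad \lim_{r\to0}X/r=\mu/2.\tag{4}
$$
In particular $k\sim(\mu r/2)^{1/(p-1)}$ as $r\to0$.

We have $X>0$ on $(0,\infty)$. Indeed, at a first zero $r_0$, (4) gives $(r_0/2)^p\ge\mu$, so $H^p>\mu$ on $(r_0,\infty)$. This is impossible, because $(rfX)'=rf(\mu-H^p)$ would have integral zero over both $(0,r_0)$ and $(0,\infty)$.

A dot denotes $r\,d/dr$. Define
$$
\eta=\frac{\dot X}X-1,\quad \chi=p-2-\eta,\quad n=prk,\quad s=\frac{r^2}{4k^2},\quad q=1-\frac{\dot k}k,\quad \alpha=\frac{\dot m}m,\quad L=\frac{\mu r}X .
$$
These definitions give $\alpha=\eta+q=(p-2)(1-\frac q{1+s})$, and hence
$$
q=\frac{\chi(1+s)}{p-1+s},\quad \alpha=(p-2)\Big(1-\frac{\chi}{p-1+s}\Big),\quad \dot s=2qs,\quad \dot n=(2-q)n,\quad\dot L=-\eta L.\tag{5}
$$
Equation (4) reads $\eta+2=L+\frac np(p-1-s)$. Its derivative is $X''+X'/r-X/r^2=pkX'-pmr/4$. Therefore
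$$
\dot\eta=n(1+\eta-s)-\eta(\eta+2)=p(2-L)-(n-\eta)\chi.\tag{6}
$$
Differentiating once more, with $\xi=1+\eta$,
$$
\ddot\eta=(n-2\xi)\dot\eta+n\mathcal F,\qquad \mathcal F=2(\xi-s)-q(\xi+s).\tag{7}
$$
Equivalently, $(fX^2\dot\eta)^{\boldsymbol\cdot}=fX^2n\mathcal F$. As $r\to0$ we have $n,s,\eta,\dot\eta\to0$, $L\to2$ and $q\to\frac{p-2}{p-1}$.

**Lemma 3.** *On $(0,\infty)$ we have $\dot\eta>0$ and $0<\eta<p-2$.*

*Proof.* Near $0$ we have $\mathcal F>0$, so $\dot\eta>0$ and $\chi>0$ there. Suppose one of these two inequalities first fails at $r_0$.

*Case 1: $\chi(r_0)=0$.* By (6), $s(r_0)<\xi(r_0)=p-1$, so $\mathcal F(r_0)>0$. As long as $\dot\eta\ge0$ afterwards, we have $q\le0$, so $s$ does not increase and $\mathcal F>0$. By (7) this continues for all $r>r_0$. Then $X\to\infty$, and (4) gives
$$
X'+X/r\ge(p-1-s(r_0))\,mk^2\ge cX^{p/(p-1)}.
$$
This forces blow-up at a finite radius, a contradiction.

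*Case 2: $\chi(r_0)>0$ and $\dot\eta(r_0)=0$.* Then $\mathcal F(r_0)\le0$. For $0<\xi<p-1$, the expression
$$
\frac{\mathcal F}{\xi+s}=2\,\frac{\xi-s}{\xi+s}-\frac{(p-1-\xi)(1+s)}{p-1+s}
$$
has positive $\xi$-derivative and negative $s$-derivative, and $\dot s>0$. By (7), $\mathcal F<0$ and $\dot\xi<0$ after $r_0$ as long as $\xi>0$. If $\xi$ reaches $0$, then $ns\ge1$ there, because $\dot\xi=1-ns+n\xi-\xi^2$. Since $ns$ increases, $\xi$ keeps decreasing.

So $q\ge\chi(r_0)/(p-1)$ for all $r>r_0$, and $s\to\infty$. Then
$$
X'+X/r=\mu-\frac{mr^2}4\Big(1-\frac{p-1}s\Big)\to-\infty,
$$
which contradicts $X>0$. ∎

By (5), (6) and Lemma 3,
$$
q\geq\frac{\chi}{p-1}>0,\qquad s<1+\eta,\qquad n>\eta,\qquad 0<\alpha<p-2,\qquad\dot\alpha>0.\tag{8}
$$
Since $s$ is increasing and bounded, $k\asymp r$, $m\asymp r^{p-2}$ and $n\asymp r^2$ at infinity. In particular $f$ has Gaussian decay.

We also obtain
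$$
(2/p)^{p/2}<\mu_p<\Gamma(1+p/2)(2/p)^{p/2}.\tag{9}
$$
For the first inequality, note that $H^2\ge kr=n/p$ and $\int nf\,r\,dr=2\int f\,r\,dr$. Jensen's inequality applies and is strict because $n$ is not constant. For the second, the right side of (9) is the quotient of $e^{-r^2/4}$, which violates $k\asymp r^{1/(p-1)}$ at $0$ and so is not a minimiser.

## 3. Two inequalities for the radial solution

From now until Section 4.3, assume $2<p\le6$. Define
$$
\omega(r)=\frac1{f(r)}\int_r^\infty f(t)\Big(\frac{X(t)}t\Big)'dt,\qquad a=2+\frac{\dot\omega}\omega,\qquad\beta=\frac{pr^2\omega}m,\qquad\kappa=1+\alpha .
$$
Since $(X/r)'=\eta X/r^2>0$, the function $\omega$ is positive and continuous on $[0,\infty)$. It satisfies
$$
\omega'-pk\omega=-(X/r)'.\tag{10}
$$
As $r\to0$ we have $a\to2$ and $\beta\to0$.

**Proposition 4.** *On $(0,\infty)$ we have $0<a<15/2$ and*
$$
\beta<2a,\qquad \beta(a-\kappa)^2<2a\kappa.\tag{11}
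$$

*Proof.* Put $\psi=r\omega/X$, $b=\eta/\psi>0$ and $\nu=\dot\eta/\eta>0$. From (10) and (5),
$$
\dot\psi=(n-\eta)\psi-\eta,\qquad a+b=n+2,\qquad\beta=n\psi=\eta+(a-2)\psi,\qquad\dot\beta=(a-\alpha)\beta,\tag{12}
$$
$$
\dot a=n(2-q)+b(a-2-\eta-\nu)=(2-q)(a-2)-b(\nu+\alpha-a).\tag{13}
$$
We can write $\beta$ as the quotient of $\int_r^\infty fX\eta\,t^{-2}dt$ by $fX/(rn)$. L'Hôpital's rule gives $\beta\to\eta(\infty)\in(0,4]$. By (12), it follows that

(∗) $a-\alpha$ cannot stay bounded away from zero for all large $r$.

**Step 1: $\nu<2$.** Let
$$
Z=\frac{2\eta(3+s)}{(\eta+4)\,q\,(1+\eta+s)} .
$$
By (6), $n(3+s)=(n-\eta)(\eta+4)-\eta(\nu-2)$. Together with (7) this gives
$$
\dot\nu=(\nu-2)\Big(n-2\eta-\nu-2+\frac{2\eta}{\eta+4}\Big)+\frac{nq(1+\eta+s)}\eta\,(Z-1).\tag{14}
$$
By (5),
$$
\frac{\dot Z}{Z}=\nu\Big[1-\frac\eta{\eta+4}+\frac\eta\chi-\frac\eta{1+\eta+s}\Big]-\frac{4sq}{(1+s)(3+s)}-\frac{2sq^2}{(1+s)(1+\eta+s)} .
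$$
Since $\chi\le4-\eta$, the bracket is at least $1+\frac{\eta^2}8-\frac\eta{1+\eta+s}>0$.

Suppose $\nu\ge2$ and $Z\ge1$. Then
$$
q\le\frac{2\eta(3+s)}{(\eta+4)(1+\eta+s)}\le1,
$$
since the denominator exceeds the numerator by $\eta^2-\eta+4+s(4-\eta)$. The two subtracted terms in $\dot Z/Z$ are therefore at most $\frac{2\eta s}{(1+s)(1+\eta+s)}$ and $\frac12$. Hence
$$
\frac{\dot Z}{2Z}\ge\frac34+\frac{\eta^2}8-\frac{\eta(1+2s)}{(1+s)(1+\eta+s)}\ge\frac34+\frac{\eta^2}8-\frac{2\eta}{\eta+2}\ge\frac{\eta^2-2\eta+2}8>0 .
$$
Here we used $(1+s)(1+\eta+s)\ge(1+\frac\eta2)(1+2s)$ and $\frac{2\eta}{\eta+2}\le\frac{\eta+2}4$.

There are arbitrarily small radii at which $\nu<2$. Otherwise $\eta=O(r^2)$, while (6) gives $\dot\eta\sim n\asymp r^{p/(p-1)}$, a contradiction. So if Step 1 fails, there is a point where $\nu=2$ and $\dot\nu\ge0$, and there $Z\ge1$. By (14) and the last display, $Z>1$ and $\nu>2$ from then on. This contradicts the boundedness of $\eta$.

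**Step 2: $\psi<\chi/2$.** Let $U=p(2-L)-2\eta$, so that $U(0+)=0$. Wherever $U\le0$ we have $pL\ge2(p-\eta)>4$, and so $\dot U=\eta(pL-2\nu)>0$. Thus $U>0$ everywhere. By (6) and (12),
$$
\Big(\frac{fX}r(\chi-2\psi)\Big)^{\boldsymbol\cdot}=-\frac{fX}r\,U<0 .
$$
The function being differentiated tends to $0$ at infinity, so it is positive. In particular, by (8),
$$
\psi<2,\qquad\psi<\tfrac52q.\tag{15}
$$

**Step 3: $q<3/2$ and $a<\eta+7/2$.** Since $p\le6$,
$$
q\le(4-\eta)\frac{1+s}{5+s}\le\frac{(4-\eta)(2+s)}9 .
$$
Consequently
$$
3-2q\ge3-\tfrac29(4-\eta)(2+s)\ge\tfrac35(1+\eta-s)>0 .
$$
The middle inequality is affine in $s$, so it suffices to check the endpoints. At $s=0$ it says $\eta\le4$. At $s=1+\eta$ it follows from $(4-\eta)(3+\eta)\le49/4$.

By (6) we get $n(3-2q)>\frac35\eta(\eta+2)>3\eta-\frac32$. Wherever $a\ge\eta+\frac72$ we have $b\le n-\eta-\frac32$, so (13) and Step 1 give
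$$
(a-\eta)^{\boldsymbol\cdot}>n(2-q)-\frac b2-2\eta\ge\frac12\Big(n(3-2q)-3\eta+\frac32\Big)>0 .
$$
If $a\ge\eta+\frac72$ held at one point, it would therefore persist. Then $a-\alpha>2$ from that point on, contradicting (∗).

**Step 4: $a\ge a_0:=\min(\alpha,1+\alpha/2)$.** We claim that $\dot a<0$ wherever $a<a_0$. If $a\le2$, this is immediate from (13). If $a>2$, it follows from (13) because $\alpha-a>a-2$ and
$$
b>\eta+2-a=(\alpha-a)+2-q>2-q .
$$
Since $\alpha$ increases, a single point with $a<a_0$ would contradict (∗).

**Step 5: proof of (11).** Steps 3 and 4 give $0<a<15/2$. If $a\ge2$, then $\beta=\eta+(a-2)\psi<4+2(a-2)=2a$. If $a<2$, Step 4 forces $a\ge\alpha>\eta>\beta$. This proves the first inequality.

The second inequality follows from the first whenever $|a-\kappa|\le\sqrt\kappa$. By Step 4 and $1<\kappa<5$,
$$
\kappa-a\le\max\big(1,\tfrac{\kappa-1}2\big)\le\sqrt\kappa .
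$$
So only the case $2<\kappa+1<a<\eta+\frac72$ remains. In that range, (12), (15) and monotonicity in $a$ give
$$
\frac{\beta(a-\kappa)^2}a\le\frac{\big[\eta+\frac52q(\eta+\frac32)\big](\frac52-q)^2}{\eta+\frac72}.
$$
Now $1+2q-q(\frac52-q)^2=(q-\frac12)^2(4-q)\ge0$. As $0<q<\frac32$, the numerator is at most
$$
\eta\big(\tfrac{35}4+q^2\big)+\tfrac{15}4(1+2q)<\eta(9+2q)+7(1+q)\le2\kappa\big(\eta+\tfrac72\big).\qquad∎
$$

## 4. Proof of Theorem 1

### 4.1. The main estimate

Call a pair $(\rho,T)$ *admissible* if:

- $\rho\ge0$ is Lipschitz with compact support;
- $\rho$ and the vector field $T$ are smooth on $\{\rho>0\}$;
- on that set, $\rho T$ is bounded and $\operatorname{div}T\ge1$.

For $u\in C_c^\infty$, put $\rho=|u|$, $V=\operatorname{Im}(\nabla_Au/u)$ and $T=(V_2,-V_1)$. Then $\operatorname{div}T=\operatorname{curl}A$ on $\{u\neq0\}$. So $(\rho,T)$ is admissible when $\operatorname{curl}A\ge1$, and
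$$
\int|\nabla_Au|^p=\mathcal E(\rho,T):=\int_{\{\rho>0\}}\big(|\nabla\rho|^2+\rho^2|T|^2\big)^{p/2}.
$$

For $y\in\mathbb R^2$ write $r=|y|$ and $e=y/r$. In this section the radial functions $k,H,m,X,\omega,a,\beta,\kappa$ are evaluated at $r=|y|$. Let $\zeta_*(y)=(ke,y/2)\in\mathbb R^4$, with $\zeta_*(0)=0$, so that $|\zeta_*|=H$. For $\zeta\in\mathbb R^4$ set
$$
\mathcal R(\zeta,y)=|\zeta|^p-H^p-\tfrac p2m\,(|\zeta|^2-H^2).
$$
By strict convexity of $t^{p/2}$, we have $\mathcal R\ge0$, with equality only if $|\zeta|=H$.

**Proposition 5.** *There is a continuous function $c:[0,\infty)\to(0,\infty)$, depending only on $p$, with the following property. Let $(\rho,T)$ be admissible. For small $\tau>0$ put $F=(\rho-2\tau)_+^p$, and on $\{F>0\}$ put $K=-\nabla\rho/(\rho-2\tau)$ and $\zeta=(K,T)$. Then there is a smooth map $y=y_\tau:\{\rho>\tau\}\to\mathbb R^2$ such that, as $\tau\to0$,*
$$
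\mathcal E(\rho,T)\ge\mu\int\rho^p+\int F\,\mathcal D-o(1),
$$
*where*
$$
\mathcal D=\mathcal R(\zeta,y)+c(r)\big(m|\zeta-\zeta_*(y)|^2+|\nabla y-I|^2\big).
$$

*Proof.* Constants $C$ do not depend on $\tau$.

**Step 1: the map $y$.** We first regularise $m$ near $0$. Choose a smooth function $\kappa_\tau$ with $1\le\kappa_\tau\le\kappa$, equal to $1$ near $0$ and to $\kappa$ on $[\tau,\infty)$. Define $m_\tau$ by $\dot m_\tau=(\kappa_\tau-1)m_\tau$ and $m_\tau=m$ on $[\tau,\infty)$. Then $m\le m_\tau\le m(\tau)$ on $[0,\tau]$.

The map $y\mapsto m_\tau(|y|)y$ is a smooth diffeomorphism of $\mathbb R^2$. Its inverse is $\nabla\Phi$ for a smooth radial convex function $\Phi$. For fixed $\tau$ we have $D^2\Phi(z)\asymp(1+|z|)^{p'-2}I$, where $p'=p/(p-1)$.

Let $\Omega=\{\rho>\tau\}$, and let $h$ minimise
$$
\int_\Omega\big(\rho^p\,\Phi(\rho^{-p}\nabla h)-2h\big)\quad\text{over }W_0^{1,p'}(\Omega).
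$$
Comparison with $|h|$ shows that $h\ge0$. Weak solutions of scalar equations with this $p'$-Laplace structure and smooth dependence on $x$ are locally bounded and have locally Hölder continuous gradient [LU, T]. The Euler–Lagrange equation is then locally uniformly elliptic with smooth data, so $h\in C^\infty(\Omega)$.

Put $y=-\nabla\Phi(\rho^{-p}\nabla h)$. Then $y\in L^p(\Omega)$ is smooth, and
$$
\operatorname{div}y=2,\qquad\rho^pm_\tau\,y=-\nabla h.\tag{16}
$$
The set $\{y=0\}$ is null, because $\operatorname{div}y\neq0$.

Let $t=T-y/2$ and $\mathcal W=m_\tau\,y\cdot t$. Testing with $h$ gives
$$
\int_\Omega\rho^p\,\mathcal W=\int_\Omega h\,(\operatorname{div}T-1)\ge0 .
$$
By Young's inequality, $\mathcal W\le C(1+|T|^p)-r^p/C$. Hence
$$
\int_\Omega\rho^pr^p\le C\tag{17}
$$
and
$$
\int F\,\mathcal W\ge-C\int_\Omega(\rho^p-F)(1+|T|^p)=-o(1).
$$
Since $|(m_\tau-m)\,y\cdot t|\le C\tau(1+|T|)$, we conclude that
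$$
\int F\,m\,y\cdot t\ge-o(1).\tag{18}
$$

**Step 2: an identity.** Put $\delta=K-ke$ and $S=\nabla y-I$, where $(\nabla y)_{ij}=\partial_jy_i$. At each point, take components in the orthonormal frame $(e,e^\perp)$. Then
$$
S_{22}=-S_{11},\qquad\nabla r=(1+S_{11},\,S_{12}),\qquad\nabla F=-pFK .
$$
Expanding $|\zeta|^2$ around $\zeta_*$ gives
$$
|\zeta|^p=H^p+pX\delta_1+\tfrac p2m\,y\cdot t+\tfrac p2m(|\delta|^2+|t|^2)+\mathcal R .
$$
By (4),
$$
\operatorname{div}(FXe)=F\big[\mu-H^p-pX\delta_1+(X'-X/r)S_{11}\big].
$$
Because $\operatorname{div}y=2$, we have $\operatorname{div}(Sy)=\operatorname{tr}S^2=2(S_{11}^2+S_{12}S_{21})$. Hence, by (10),
$$
\operatorname{div}(F\omega Sy)=F\big[a\omega(S_{11}^2+S_{12}S_{21})-(X'-X/r)S_{11}-pr\omega(\delta_1S_{11}+\delta_2S_{21})\big].
$$

The maps $y\mapsto Xe$ and $y\mapsto\omega y$ are $C^1$ on $\mathbb R^2$, since $r(X/r)'$ and $r\omega'$ tend to $0$ at the origin. So both vector fields above are $C^1$ with compact support in $\Omega$. When we add the two divergences to $F|\zeta|^p$, the linear terms in $\delta_1$ and $S_{11}$ cancel. Integration gives
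$$
\int F|\zeta|^p=\int F\big[\mu+\tfrac p2m\,y\cdot t+\tfrac p2m|t|^2+\mathcal R+Q_1+Q_2\big],\tag{19}
$$
where
$$
Q_1=\tfrac p2m\delta_1^2-pr\omega\,\delta_1S_{11}+a\omega S_{11}^2,\qquad Q_2=\tfrac p2m\delta_2^2-pr\omega\,\delta_2S_{21}+a\omega S_{12}S_{21}.
$$

**Step 3: positivity.** Let $\theta=1-2\tau/\rho\in(0,1)$, so that $-\nabla\log\rho=\theta K$. Taking the curl of the second equation in (16) gives
$$
\kappa_\tau S_{12}=S_{21}+pr\theta\,\delta_2.\tag{20}
$$
Set $u_i=\sqrt{pm/2}\,\delta_i$, $v_1=\sqrt{a\omega}\,S_{11}$ and $v_2=\sqrt{a\omega/\kappa_\tau}\,S_{21}$. Then $Q_i=u_i^2+v_i^2+2\gamma_iu_iv_i$, where
$$
\gamma_1^2=\frac\beta{2a},\qquad\gamma_2^2=\frac{\beta(\theta a-\kappa_\tau)^2}{2a\kappa_\tau}.
$$
By Proposition 4 there is a continuous function $\gamma:[0,\infty)\to[\frac12,1)$, independent of small $\tau$, such that
$$
\gamma_1^2\le\gamma^2,\qquad\gamma_2^2\le\gamma^2+C(1-\theta).
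$$
For $r\le\tau$ this uses only $\beta\to0$, $a\to2$ and $1\le\kappa_\tau\le5$. Since $2|\gamma_iu_iv_i|\le\gamma v_i^2+\gamma_i^2u_i^2/\gamma$ and $\delta_2=K_2$,
$$
Q_1+Q_2\ge(1-\gamma)\sum_i(u_i^2+v_i^2)-C(1-\theta)\,m|K|^2 .
$$
The function $a\omega$ is positive and continuous on $[0,\infty)$, and $r^2/m$ is locally bounded. With (20), the first term is therefore at least $c(r)(m|\delta|^2+|S|^2)$ for a suitable continuous $c$ with $0<c\le p/2$.

For the error term, Hölder's inequality, (17) and dominated convergence give
$$
\int F(1-\theta)m|K|^2\le C\Big(\int_\Omega\rho^p(1+r^p)\Big)^{1-\frac2p}\Big(\int_{\{\rho>2\tau\}}\Big(\frac{2\tau}\rho\Big)^{p/2}|\nabla\rho|^p\Big)^{\frac2p}\to0 .
$$
Finally, $\int F|\zeta|^p\le\mathcal E(\rho,T)$ and $\int F\to\int\rho^p$. The proposition follows from (18) and (19). ∎

Proposition 5 and scaling show that
$$
\mathcal E(\rho,T)\ge\mu_pB_0^{p/2}\int\rho^p\tag{21}
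$$
when the condition $\operatorname{div}T\ge1$ is replaced by $\operatorname{div}T\ge B_0>0$. This proves Theorem 1(a).

### 4.2. The minimisers

By (a) and magnetic translation invariance, the functions listed in (b) are minimisers.

Conversely, let $u$ be a minimiser, and let $u_j\in C_c^\infty$ converge to $u$ in norm. Since $p>2$, the convergence is locally uniform. We may also assume $\nabla u_j\to\nabla u$ a.e. Apply Proposition 5 to $u_j$, choosing $\tau_j\to0$ so fast that $\int F_j\mathcal D_j\to0$.

Let $O$ be a connected component of $\{u\ne0\}$. Then $\mathcal D_j\to0$ in $L^1_{\rm loc}(O)$ and, along a subsequence, a.e. Also
$$
\zeta_j\to\zeta=(-\nabla\log|u|,\,T)\quad\text{a.e. in }O.
$$
From $\mathcal R(\zeta_j,y_j)\to0$ we get $H(|y_j|)\to|\zeta|$. It follows that $\zeta_*(y_j)\to\zeta$ a.e. This is immediate where $\zeta=0$, and elsewhere it follows from the second term of $\mathcal D_j$. Thus $y_j\to y:=2T$ a.e., and $\zeta=\zeta_*(y)$.

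For $\varphi\in C_c^\infty(\mathbb R^2)$, the last term of $\mathcal D_j$ gives $\nabla[\varphi(y_j-x)]\to0$ in $L^2_{\rm loc}(O)$. So $\varphi(y-x)$ is constant a.e. on $O$ for every $\varphi$. Hence $y=x-x_0$ for some $x_0$.

The equation $\zeta=\zeta_*(x-x_0)$ says that $u\,e^{iA(x_0)\cdot x}/\rho_*(|x-x_0|)$ has zero gradient on $O$. Since $\rho_*>0$ and $u$ is continuous, $O$ has no boundary. So $O=\mathbb R^2$, which proves (b).

### 4.3. Exponents p > 6

Let $(\rho,T)$ be admissible, with $\int\rho^p=1$, and put $\zeta=(-\nabla\log\rho,T)$. Apply (21) with exponent $6$ to the pair $(\rho^{p/6},\frac p6T)$. This gives
$$
(p/6)^6\int\rho^p|\zeta|^6\ge\mu_6\,(p/6)^3 .
$$
By Jensen's inequality, $\int\rho^p|\zeta|^p\ge(6\mu_6^{1/3}/p)^{p/2}$. Scaling gives the first claim of (c). Strictness in (1) now follows from (9), which in particular gives $6\mu_6^{1/3}>2$. ∎

## 5. Proof of Theorem 2

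In this section $A=\frac12(-x_2,x_1)$, $D=\nabla_A$ and $r=|x|$. The notation of Sections 2–4 is no longer in force.

### 5.1. A reproducing kernel

Consider the equation $t'=(1+t^2)(t/r-r/2)$. On the curve $t=r^2/2$ we have $t'=0<r$. On the curve $t=r^2/2+1$ we have $t'>r$. So the strip between them is invariant as $r$ decreases. Starting at radii tending to infinity and passing to a limit, we obtain a solution that lies in the strip on all of $(0,\infty)$.

Put $\phi=\arctan t$ and $\varrho=2r^{-1}\sin\phi$. Then $\varrho'=-\cos\phi$, so $|D\varrho|=1$. Define
$$
M=\varrho(0+)\in(0,\infty).
$$
In particular $\phi=O(r)$ at $0$. Moreover
$$
M=-\int_0^\infty(e^{-r^2/4}\varrho)'\,dr=\int_0^\infty e^{-r^2/4}(\cos\phi+\sin\phi)\,dr\le\sqrt{2\pi}.
$$

Let $b$ solve $b'=-\frac r2b\tan\phi$ with $b(0)=1$, and set
$$
G=-\frac{b(r)}{2\pi r}\,(e_r+i\tan\phi\;e_\theta).
$$
This kernel decays faster than any exponential. Let $\langle u\rangle(r)$ be the mean of $u$ over the circle of radius $r$. The means of $e_r\cdot Du$ and $e_\theta\cdot Du$ are $\langle u\rangle'$ and $\frac{ir}2\langle u\rangle$. Hence, with the bilinear dot product,
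$$
b(\sigma)\langle u\rangle(\sigma)=\int_{|x|>\sigma}G\cdot Du\qquad(\sigma\ge0)\tag{22}
$$
for locally Lipschitz $u$ whose gradient has polynomial growth. Taking $u=\varrho$ and $\sigma=0$ gives $\int|G|=M$. Define
$$
g=|G|/M,\qquad J=\exp\int_{\mathbb R^2}g\log g .
$$

By magnetic translation, $u(z)=\int G_z\cdot Du$, where $G_z(x)=e^{iA(z)\cdot x}G(x-z)$. Young's convolution inequality gives $\|u\|_p\le M\|Du\|_p$. Thus $\lambda_p\ge M^{-p}$ for all $p\ge1$.

### 5.2. The asymptotic upper bound

Fix $R>0$. Define a Lipschitz function $\vartheta(r)$ by $\vartheta=-r$ for $r\ge R$, and on $[0,R]$ by solving the linear equation
$$
\vartheta-\varrho\cos\phi\;\vartheta'=\min(\log g,R).
$$
Let $\Theta=\vartheta-\varrho\cos\phi\,\vartheta'$ on $(0,\infty)$. For $r>R$ we have $\Theta=-r+O(1)$.

Take the radial test function $u=\varrho e^{\vartheta/p}$. As $p\to\infty$, dominated convergence gives $\int|Du|^p\to\int e^\Theta$. Since $\varrho$ decreases strictly and $\varrho'(0)=-1$, Laplace's method gives
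$$
\int u^p\sim2\pi M^{p+2}e^{\vartheta(0)}p^{-2}.
$$
Formula (22) applied to $\varrho\vartheta$ shows that $\vartheta(0)=\int g\Theta$. As $R\to\infty$, we have $\int e^\Theta\to1$ and $\int g\Theta\to\log J$. Therefore
$$
\limsup_{p\to\infty}\ \mu_pM^{p+2}p^{-2}\le(2\pi J)^{-1}.\tag{23}
$$

### 5.3. The asymptotic lower bound

Fix $\varepsilon>0$ and let $w=e^{-\varepsilon|x|}$. Choose $R$ so large that $\sum_jw(x-z_j)\le1+\varepsilon$ for every $R$-separated family $\{z_j\}$. For $0\neq u\in C_c^\infty$ put
$$
E(z)=\int w(x-z)|Du|^p\,dx,\qquad\ell=\frac{\log p}p .
$$
All estimates below are uniform in $u$, with constants that may depend on $\varepsilon$.

For a probability density $\pi_0$, Hölder's inequality gives
$$
\int\pi_0|Du|\le\big(I_p(\pi_0)E(0)\big)^{1/p},\qquad I_p(\pi_0)=\Big(\int\pi_0\,(\pi_0/w)^{1/(p-1)}\Big)^{p-1}.\tag{24}
$$
The quantity $I_p$ is nonincreasing in $p$. We have $I_3(g)<\infty$ and
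$$
I_p(g)\to J_\varepsilon:=\exp\int g\log(g/w).
$$

**Step 1: large values of $|u|$ form small clusters.** Let $\mathcal S=\{|u|^p>p^{-3}M^pE\}$. Then
$$
\int_{\mathbb R^2\setminus\mathcal S}|u|^p\le Cp^{-3}M^p\|Du\|_p^p.\tag{25}
$$
Put $\mathcal K_z=\max_{\varphi\in\mathbb R}|G+e^{i\varphi}G_z|$, so that $|u(0)|+|u(z)|\le\int\mathcal K_z|Du|$. Consider the deficit
$$
d(z)=\int\big(|G|+|G_z|-\mathcal K_z\big)=2M-\int\mathcal K_z .
$$
It is continuous in $z$. It is positive for $z\ne0$, because near $x=0$ the kernel $G$ is asymptotically radial while $G_z$ is continuous and nonzero.

Also $\liminf_{z\to0}d(z)/|z|>0$. To see this, rescale $x$ by $|z|$ and apply Fatou's lemma, using $G(x)\sim-x/(2\pi|x|^2)$. Hence $d(z)\ge|z|/C$ for $|z|\le R$.

For such $z$, the quantity $I_3(\mathcal K_z/\int\mathcal K_z)$ is bounded and $E(z)\ge e^{-\varepsilon R}E(0)$. If $0,z\in\mathcal S$, then (24) gives
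$$
2Mp^{-3/p}e^{-\varepsilon R/p}\le(2M-|z|/C)\,C^{1/p},
$$
so $|z|\le C_0\ell$ for some constant $C_0$. By magnetic translation, the same holds for any two points of $\mathcal S$ at distance at most $R$. Thus $\mathcal S$ is covered by the closed discs of radius $C_0\ell$ centred at a maximal $R$-separated subset $\{z_j\}\subset\mathcal S$.

**Step 2: one cluster.** Normalise so that $z_j=0$, $E(0)=1$ and $u(0)>0$. Let $\sigma=p^{-2/3}$. On the unit disc, $|u|\le C$ by (24), and the $L^p$ norm of $Du$ is at most $e^{\varepsilon/p}$.

Average $u$ over discs of radius $p^{-3}$. By Morrey's inequality, this changes $u$ by $O(p^{-3})$ on $\{|x|\le\sigma\}$. On that set the averaged function has gradient at most
$$
(\pi p^{-6})^{-1/p}e^{\varepsilon/p}+C\sigma=1+O(\sigma).
$$
Consequently
$$
|u(x)-u(x')|\le|x-x'|+o(1/p)\qquad(|x|,|x'|\le\sigma).
$$

Let $|x'|\le C_0\ell$ and $|x|=\sigma$. Then $u(x')=u(0)+O(\ell)$ and $u(0)\ge Mp^{-3/p}$, so $\operatorname{Re}u(x')=|u(x')|-O(\ell^2)$. Since $\ell^2/\sigma=o(1/p)$,
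$$
\operatorname{Re}u(x)\ge|u(x')|-\sigma+x'\cdot x/\sigma-o(1/p).
$$

Suppose the set $\mathcal U_t=\{|x'|\le C_0\ell:|u(x')|>t\}$ is nonempty. Take the supremum over $x'\in\mathcal U_t$ and average over $|x|=\sigma$. By Cauchy's perimeter formula and the isoperimetric inequality, the mean of the support function of $\mathcal U_t$ is at least $\sqrt{|\mathcal U_t|/\pi}$. Thus
$$
|\langle u\rangle(\sigma)|\ge t-\sigma+\sqrt{|\mathcal U_t|/\pi}-o(1/p).
$$

On the other hand, $b(\sigma)=1+O(\sigma^3)$ and $\int_{|x|>\sigma}|G|=M-\sigma+O(\sigma^3)$. Let $g_\sigma$ be the normalised restriction of $g$ to $\{|x|>\sigma\}$. For each fixed $p_0\ge3$ and $p\geq p_0$ we have $I_p(g_\sigma)\le I_{p_0}(g_\sigma)\to I_{p_0}(g)$. So $\limsup I_p(g_\sigma)\le J_\varepsilon$, and (22) and (24) give
$$
|\langle u\rangle(\sigma)|\le MJ_\varepsilon^{1/p}-\sigma+o(1/p).
$$

Combining the two bounds, $|\mathcal U_t|\le\pi(M_p-t)_+^2$ with $M_p=MJ_\varepsilon^{1/p}+o(1/p)$. Hence
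$$
\int_{|x|\le C_0\ell}|u|^p\le\pi\int_0^{M_p}pt^{p-1}(M_p-t)^2dt=\frac{2\pi M_p^{p+2}}{(p+1)(p+2)}=(2\pi J_\varepsilon+o(1))\frac{M^{p+2}}{p^2}.
$$

**Step 3: summation.** Undo the normalisation and sum over $j$, using $\sum_jE(z_j)\le(1+\varepsilon)\|Du\|_p^p$. With (25) we obtain
$$
\|u\|_p^p\le\big(2\pi(1+\varepsilon)J_\varepsilon+o(1)\big)M^{p+2}p^{-2}\,\|Du\|_p^p .
$$
Since $J_\varepsilon\to J$ as $\varepsilon\to0$,
$$
\liminf_{p\to\infty}\ \lambda_pM^{p+2}p^{-2}\ge(2\pi J)^{-1}.
$$
Together with (23) and $\lambda_p\le\mu_p$, this proves Theorem 2. ∎
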